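# Space complexity is precision, up to a constant factor: quadratic ODEs that set their own scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Bournez characterised polynomial space by an algebra of functions closed under numerically stable ODEs. They asked whether the link between space and precision can be expressed with polynomial ODEs alone. Bournez recently obtained PSPACE with polynomial fields controlled by a scale parameter. We prove that the link holds for individual space bounds, up to a constant factor, and with no such parameter.

For space-constructible $s(n)\ge n$, a language is in $\mathrm{SPACE}(s)$ if and only if it is decided by an autonomous polynomial ODE that stays in a compact box and tolerates persistent noise $2^{-O(s)}$ in every coordinate. The field can be taken quadratic. The initial condition is $(x,0,\dots,0)$, where $x$ encodes the input, and the answer is the choice between two equilibria. A computation of $T$ steps in space $S$ takes time $O(TS)$. When the input is read from a table, the equivalence extends down to logarithmic space, which corresponds to inverse polynomial noise. It also extends to functions over the reals, without a limit operator. The main tool is a planar clock whose distance to a heteroclinic cycle controls the errors of the simulation, and is itself controlled by the simulated program.

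## 1 Introduction

Polynomial ordinary differential equations (ODEs) describe Shannon's General Purpose Analog Computer [17], and they can simulate Turing machines [14]. Time complexity has a natural meaning for them: polynomial time corresponds to solutions of polynomial length [7]. For space, the natural candidate is precision, because a bounded system with noise $2^{-s}$ has only $2^{O(s)}$ distinguishable states. This idea underlies the perturbed systems of Asarin and Bouajjani [1], their quantitative version [4], and the space-bounded Church–Turing thesis [9].

The difficulty is to make one smooth system use all the memory that the noise leaves to it, on inputs of every size. PSPACE was first characterised by polynomial ODEs in [6], on unbounded domains. Blanc and Bournez [3] then proved that FPSPACE, over the integers and over the reals, is an algebra generated from arithmetic, $\tanh$ and $\cos$ by composition, a schema of robust ODEs and, for the reals, a limit schema. Their simulation of a Turing machine receives the space bound and the accuracy as arguments. They left open whether space can be measured by precision directly on polynomial ODEs. Blanc [2] later removed $\cos$ from the algebra.

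The closest result to ours is due to Bournez [5], who characterises P and PSPACE by polynomial dynamics and obtains robustness on a compact box for PSPACE. There, the field $F(h,Z)$ and the initialisation $c(x,h)$ depend on a scale $h$ that must suit the input, and the perturbations act on the active state $Z$.

The statements of [3, 5] relate space and precision up to a polynomial, and their simulations are told the scale at which to work. We remove both restrictions.

We write words over $\Sigma=\{1,3\}$ and encode them by $\gamma(w)=\sum_{i=1}^{|w|}w_i4^{-i}$, as in [18, 3]. A system starts from $(\gamma(w),0,\dots,0)$. It has *precision* $s$ if it stays in a fixed box and answers correctly under every perturbation of size $2^{-s}$ of the initial condition and of the derivative. It *decides* if its output first crosses a threshold with the right sign. It *stably decides* if the output eventually keeps the right sign. Definition 2 makes this formal.

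**Theorem 1 (Space is precision).** Let $s(n)\ge n$ be space-constructible. For a language $L$, the following are equivalent.

1. $L\in\mathrm{SPACE}(s)$.
2. Some polynomial system decides $L$, or stably decides $L$, with precision $O(s)$.
3. Some quadratic system both decides and stably decides $L$ with precision $O(s)$.

The hard direction holds input by input, with no space bound known in advance, and it is efficient in time.

**Theorem 2 (Simulation).** For every deterministic Turing machine $M$ there are a quadratic system, two of its equilibria $y^{+},y^{-}$, and a constant $c$ with the following property. Suppose that $M$ halts on $w$ within $T$ steps and $S$ cells, where $|w|<S\le T$. Then the system decides and stably decides $w$ in time $cTS$ with precision $cS$. Moreover, under noise $\varepsilon\le 2^{-cS}$, every solution satisfies $\limsup_{t\to\infty}\|y(t)-y^{\pm}\|\le c\varepsilon$, with the sign $+$ if $M$ accepts and $-$ otherwise.

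Below linear space, the input no longer fits in the noisy state. A Turing machine then uses a read-only tape. We use its analog counterpart, the input table of the differential analyser [10]: a graph of the input, read at an abscissa that the system controls.

**Theorem 3 (Down to logarithmic space).** Let $s(n)\ge\log n$ be space-constructible. A language is in $\mathrm{SPACE}(s)$ if and only if some polynomial system with an input table decides it with precision $O(s)$. The system can be taken quadratic in its state. In particular, LOGSPACE is the class of languages decided under inverse polynomial noise.

For real functions, one initial value problem produces all the approximations in turn, so the limit schema of [3] is not needed (see Definition 4).

**Theorem 4 (Functions over the reals).** Let $s(n)\ge n$ be nondecreasing and space-constructible, with $s(n+1)=O(s(n))$. A function $f:\Sigma^*\times[0,1]^\nu\to[0,1]$ is computable in space $O(s)$ if and only if some polynomial system computes it with precision $O(s)$. The system can be taken quadratic.

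Taking the union over polynomials $s$ gives PSPACE and FPSPACE, which answers the question of [3] for languages and for real functions. One feature of [5] is not covered here: the field of that paper also works for Euler steps of every size up to $1$. We make no claim about Euler steps of fixed size.

The article is organised as follows. Section 2 defines the model and proves the upper bounds. Section 3 contains the constructions, of which the main one is Proposition 2. Theorems 1 and 2 are proved in Section 4, Theorem 3 in Section 5, and Theorem 4 in Section 6. Section 7 concludes.

**Some basic concepts.** The norm is the maximum norm. Polynomials have rational coefficients, and boxes are compact with rational vertices. We write $O(s)$ for a bound $cs+c$. We refer to [19] for space complexity and to [16] for computable analysis.

## 2 Perturbed dynamical systems and their complexity

### 2.1 Perturbed solutions

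**Definition 1.** An *$\varepsilon$-solution* of $y'=p(y)$ from $y^0$ is a locally Lipschitz curve with $\|y(0)-y^0\|\le\varepsilon$ and $\|y'(t)-p(y(t))\|\le\varepsilon$ for almost all $t$.

A bounded $\varepsilon$-solution on a finite interval can be prolonged by the exact flow. So we may assume that an $\varepsilon$-solution is defined on $[0,\infty)$ or leaves every compact set. Statements about all $\varepsilon$-solutions then apply to their initial segments too.

A *system* consists of a polynomial field $p$ on $\mathbb R^d$, a box $\mathcal B$, and a designated coordinate $y_{\rm out}$. None of these depends on the input.

**Definition 2 (Deciding with precision $s$).** Let $\sigma=1$ if $w\in L$ and $\sigma=-1$ otherwise. Consider the $2^{-s}$-solutions from $(\gamma(w),0,\dots,0)$.

- The system *decides* $w$ in time $T$ with precision $s$ if each of them reaches $|y_{\rm out}|=1/2$ by time $T$, stays in $\mathcal B$ up to the first such time, and has $y_{\rm out}=\sigma/2$ at that time.
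- It *stably decides* $w$ in time $T$ with precision $s$ if each of them stays in $\mathcal B$ for ever and has $\sigma y_{\rm out}(t)\ge1/2$ for all $t\ge T$.

It (stably) decides $L$ with precision $s(n)$ if it does so for every $w$, with precision $s(|w|)$ and in some finite time.

**NB 1.** Degree two is optimal for stable decision. For an affine field, the exact solution at time $t$ is affine in $\gamma(w)$. Since the empty word, $1$ and $11$ have codes $0<1/4<5/16$, no affine system stably decides the words of even length.

**Definition 3 (Input table).** Put $w_i=0$ for $i>|w|$. The *table* $I_w:\mathbb R\to[0,1]$ is the continuous function that equals $w_i/4$ on
$$J_i=\Big[\frac1{i+1/4},\frac1{i-1/4}\Big]\qquad(i\ge1),$$
is affine between consecutive intervals, and is constant on $(-\infty,0]$ and to the right of $J_1$. A *system with an input table* is an equation $y'=p_0(y)+I_w(y_{\rm head})\,p_1(y)$, where $p_0,p_1$ are polynomial and $y_{\rm head}$ is a coordinate. It starts from $0$, and otherwise Definition 2 applies unchanged.

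The table has Lipschitz constant $O(|w|^2)$. The interval $J_i$ contains all points within $1/(5i^2)$ of $1/i$.

**Definition 4 (Computing a real function).** A system with a second designated coordinate $y_{\rm acc}$ *computes* $f:\Sigma^*\times[0,1]^\nu\to[0,1]$ with precision $s$ if the following holds for all $w$, $x$ and $n\ge1$. Every $2^{-s(|w|+n)}$-solution from $(\gamma(w),x,0,\dots,0)$ reaches $y_{\rm acc}=1-2^{-n}$, stays in $\mathcal B$ up to the first such time, and satisfies $|y_{\rm out}-f(w,x)|\le2^{-n}$ at that time.

On the discrete side, $f$ is *computable in space $O(s)$* if a machine, given $w$ and $n$, outputs a dyadic $2^{-n}$-approximation of $f(w,x)$ in space $O(s(|w|+n))$. The machine can ask an oracle for $2^{-j}$-approximations of $x$, and the $j$ digits of an answer count as work space.

### 2.2 Following one perturbed solution

The upper bound of [3] goes through Savitch's theorem, which squares the space. Under our definitions every perturbed solution gives the right answer, so it is enough to follow one of them. The same observation is used in [5].

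**Proposition 1.**

(a) Let $s(n)\ge\log n$ be space-constructible. If a system, with or without an input table, decides or stably decides $L$ with precision $O(s)$, then $L\in\mathrm{SPACE}(s)$.

(b) Let $n\le s(n)\le T(n)\le2^{O(s(n))}$, with $s$ and $T$ computable in time $s^{O(1)}$. If a system without a table stably decides $L$ in time $T$ with precision $s$, then one Turing machine decides $L$ in time $Ts^{O(1)}$ and space $s^{O(1)}$.

*Proof.* (a) Let $\varepsilon=2^{-O(s)}$ be a tolerated noise level that is a power of two. Let $p$ denote the whole right-hand side. Let $A\ge1$ bound its norm and its Lipschitz constant on the $1$-neighbourhood of $\mathcal B$. We can take $A=O(n^2)$. Let $h$ be the largest power of two below $\varepsilon/(2A(A+1))$.

Round the initial point to $y_0\in(h\varepsilon/4)\mathbb Z^d$ and put $y_{k+1}=y_k+h\tilde p(y_k)$. Here $\tilde p(y_k)\in(\varepsilon/4)\mathbb Z^d$ is an $\varepsilon/2$-approximation of $p(y_k)$, computed deterministically in space $O(s)$. If $y_k\in\mathcal B$, the slope of the next edge differs from $p$, along that edge, by at most $\varepsilon/2+Ah(A+1)\le\varepsilon$. By induction, the polygon is an $\varepsilon$-solution and stays in $\mathcal B$ for as long as Definition 2 requires. Each vertex has $O(s)$ bits.

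If the system decides $L$, stop at the first vertex with $|y_{\rm out}|\ge1/2$ and read its sign. If it stably decides $L$, the vertices form an eventually periodic sequence in a set of $N=2^{O(s)}$ grid points. The vertex $y_N$ recurs for ever, so it carries the answer.

(b) By Cauchy's existence theorem there is a fixed rational $h>0$ such that the exact solutions $\phi_t(y)$, for $y\in\mathcal B$, are holomorphic and uniformly bounded on $|t|\le2h$. Their Taylor polynomials of degree $j$ therefore approximate $\phi_h(y)$ within $O(2^{-j})$. The $i$-th Taylor coefficient is a polynomial in $y$ of degree $O(i)$, in a fixed number of variables, with coefficients of $O(i\log i)$ bits. It is obtained by $i$ differentiations along $p$.

So in time $s^{O(1)}$ we can pass from $y_k$ to a point $y_{k+1}$ with $O(s)$ bits and $\|y_{k+1}-\phi_h(y_k)\|\le2^{-s}/C$. For a large constant $C$, the arcs $\phi_t(y_k)+(t/h)(y_{k+1}-\phi_h(y_k))$, $0\le t\le h$, form a $2^{-s}$-solution. Read the answer at step $\lceil T/h\rceil$. ∎

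## 3 Simulating programs by polynomial ODEs

### 3.1 Preliminary: programs that request precision

We use an intermediate discrete model. Its arithmetic is inexact, but it can ask for smaller errors.

**Definition 5.** A *program* has finitely many real registers $r=(r_1,r_2,\dots)$ and a finite set $Q$ of states, with initial state $q_0$. Some states are marked as *requests*. Each state $q$ carries:

- an *assignment* $P_q(r,x)$, which is a polynomial map, affine in $x$;
- a *test* $\chi_q(r)$, which is a polynomial;
- two distinct successors $q^+$ and $q^-$.

The input is a function $I$ from $\mathbb R$ to $[0,1]^\nu$. It will be a constant or a table. A *run* is a sequence $(q_k,r^k)$ such that $\|r^0\|\le\eta_0$, the state $q_{k+1}$ is $q_k^{\pm}$ according to the sign of $\chi_{q_k}(r^k)$, and
$$\|r^{k+1}-P_{q_k}(r^k,I(r_1^k))\|\le\eta_k,\qquad \eta_k=2^{-10}\,4^{-R_k}(k+1)^{-2}.$$
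Here $R_k$ is the number of $j<k$ such that $q_j$ is a request. Step $k$ is *legal* if:

- $\|r^k\|\le2$ and $\|P_{q_k}(r^k,I(r^k_1))\|\le2$;
- $1/20\le|\chi_{q_k}(r^k)|\le2$;
- when $P_{q_k}$ depends on $x$, the function $I$ is constant on $[r_1^k-\eta_k,r_1^k+\eta_k]$.

An unconditional jump has test $1$. A register that is not assigned keeps its value, up to the error $\eta_k$. We will use the bounds
$$\sum_{j\ge0}4^{R_j}\eta_j\le2^{-9},\qquad\sum_{j\ge k}\eta_j\le2^{-9}4^{-R_k}.\tag{1}$$

### 3.2 Simulating a program using a polynomial ODE

We keep two copies of the state and update them alternately, following Branicky [8]. A polynomial gate cannot be closed exactly, so each copy leaks while it should be at rest. The usual remedy is a gain that is supplied from outside or grows without bound.

We take the gates from the planar system
$$u'=-(1-u^2)v,\qquad v'=(1-v^2)u,$$
the replicator dynamics of matching pennies [15]. Oscillators are standard clocks in chemical computation; see for instance [20]. What matters here is the first integral $H=(1-u^2)(1-v^2)$. The period is of order $\ln(1/H)$, and the two gates $(1\pm u)(1\pm v)$ have product exactly $H$. So $H$ bounds both the leak of the closed gate and the error left by the open one. We let the program decrease $H$.

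**Proposition 2.** For every program there are a polynomial field $\Phi(y,x)$, affine in $x$, a rational point $y^0$ and a constant $c\ge1$ with the following property. The coordinates of $y$ include a copy $X_i$ of each register $r_i$, with initial value $0$.

Suppose that, on input $I$, every run is legal during its first $K$ steps and makes at most $R$ requests in them. Put
$$\Lambda=c(1+R+\ln K),\qquad\varepsilon=e^{-\Lambda}.$$
Let $y$ be an $\varepsilon$-solution of $y'=\Phi(y,x(t))$ from $y^0$, where $\|x(t)-I(X_1(t))\|\le\varepsilon$ for $t\le K\Lambda$. Then there are a run $(q_k,r^k)$ and times $0=t_0<\dots<t_K$ such that:

- $1\le t_{k+1}-t_k\le\Lambda$, and $\|y\|\le3$ on $[0,t_K]$;
- $X_i(t_k)=r_i^k$;
- on $[t_k,t_{k+1}]$, the coordinate $X_i$ is within $\eta_k$ of the segment $[r_i^k,r_i^{k+1}]$.

*Proof.* **The field.** Let $X$ have one coordinate $X_i$ per register and one *control* coordinate $X_q$ per state. Write $r$ for its register part. The *code* of a state $q$ has $X_q=1$ and all other control coordinates equal to $-1$. Define a polynomial map $\mathcal P(X,x)$ by
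$$\mathcal P_i=\sum_q\frac{1+X_q}2\,P_{q,i}(r,x),\qquad \mathcal P_{q'}=\sum_q\frac{1+X_q}2\,\chi_{q,q'}(r),$$
where $\chi_{q,q^\pm}=\pm\chi_q$, and $\chi_{q,q'}=-1$ for the other $q'$. Let $F(X)$ be the sum of $(1+X_q)/2$ over the requests $q$.

The state is $y=(u,v,X,Y)$, where $Y$ has the same shape as $X$. Put
$$H=(1-u^2)(1-v^2),\qquad G_\pm=(1\pm u)(1\pm v),\qquad\alpha_\pm=12m\,G_\pm^{2m},$$
$$Z=F(X)(1-u^2)G_+,\qquad g=\kappa(H+Z^2).$$
The equations are
$$\begin{aligned}u'&=(1-u^2)(-v+gu),&\qquad Y'&=\alpha_+(\mathcal P(X,x)-Y)+50\,\alpha_-D(Y),\\ v'&=(1-v^2)(u+gv),& X'&=\alpha_-(Y-X).\end{aligned}\tag{2}$$
Here $D(Y)_q=Y_q-Y_q^3$ on control coordinates, and $D(Y)_i=0$ on registers. At $y^0$, both $X$ and $Y$ consist of the code of $q_0$ and zero registers, and $(u,v)=(u_0,-1/2)$.

The constants are chosen in this order.

1. The rational $\kappa>0$ is such that $g\le1/10$ whenever $\|X\|\le3$ and $|u|,|v|\le1$. Put $c_0=\kappa/20$.
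2. The integer $m\ge6$ satisfies $c_0(m-5)\ge\ln4$.
3. The rational $u_0<1$ is so close to $1$ that $h_0=H(0)$ is small enough for the finitely many inequalities below.
4. The constant $c$ is large. In particular, the initial perturbation changes $h_0$ by a factor of at most two.

The letter $C$ denotes constants that depend only on the program.

Let $t^*$ be the first time at which one of the conditions
$$\|X\|<3,\qquad\|Y\|<3,\qquad H^m>\varepsilon\tag{3}$$
fails. Before $t^*$ we have $|u|,|v|<1$. All estimates below are made before $t^*$, and they will show that $t^*>t_K$.

**Step 1: the clock.** Write $u=\tanh\xi$, $v=\tanh\zeta$ and $\lambda=-\ln H$. Then
$$\xi'=-v+gu+e_1,\qquad\zeta'=u+gv+e_2,\qquad|e_1|,|e_2|\le\varepsilon/H\le H^{m-1}.$$
Since $\lambda=2\ln\cosh\xi+2\ln\cosh\zeta$, we get $\lambda'=2g(u^2+v^2)+2(ue_1+ve_2)$. While $H$ is small, $u^2+v^2\ge1-H\ge1/2$ and $4H^{m-1}\le\kappa H/2\le g/2$. Hence
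$$g/2\le\lambda'\le5g.\tag{4}$$
In particular $H$ decreases, so it stays small.

Let $N=|\xi|+|\zeta|$. From $|z|-\ln2\le\ln\cosh z\le|z|$ we get $\lambda/2\le N\le\lambda$. The polar angle $\theta$ of $(\xi,\zeta)$ satisfies
$$(\xi^2+\zeta^2)\,\theta'=\xi u+\zeta v+g(\xi v-\zeta u)+\xi e_2-\zeta e_1 .$$
The sum $\xi u+\zeta v$ lies in $[N-2,N]$, and the other terms total at most $N/5$ in absolute value. Also $N^2/2\le\xi^2+\zeta^2\le N^2$. Therefore
$$\frac1{2\lambda}\le\theta'\le\frac8\lambda.\tag{5}$$

Initially $-\pi/4<\theta<0$. For $k\ge1$, let $t_k$ be the time at which $\theta=2\pi k-\pi/4$. Call $[t_k,t_{k+1}]$ *cycle $k$*, and put $h_k=H(t_k)$ and $\lambda_k=\lambda(t_k)$. By (5), and since $\lambda e^{-j\lambda}$ decreases with $\lambda$,
$$\int_{\text{cycle }k}H^j\,dt\le4\pi\lambda_kh_k^j\qquad(j\ge1).\tag{6}$$

**Step 2: the two phases.** The *first phase* of cycle $k$ is the part where $\theta\le2\pi k+3\pi/4$. The *second phase* is the rest.

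In the first phase $\xi+\zeta\ge0$, so $G_+-G_-=2(u+v)\ge0$. As $G_+G_-=H$, this gives $G_-^2\le H$ and $\alpha_-\le12mH^m$. This phase contains the quadrant $\xi,\zeta\ge0$, where $G_+\ge1$. By (5), crossing that quadrant takes time at least $\lambda_k/6$. So $\int\alpha_+\,dt\ge2m\lambda_k$ over the first phase. The same statements hold in the second phase with $+$ and $-$ exchanged.

In the equations for $X$ and $Y$, call *leak* the noise together with the terms that contain $\alpha_-$ in the first phase, or $\alpha_+$ in the second. By (3) and (6), the integral of the norm of the leak over cycle $k$ is at most
$$Cm\lambda_kh_k^m\le\omega_k:=h_k^{m-1}.$$

**Step 3: one step of the program.** We prove the following by induction on $k$.

- (i) The register parts $r^j$ of $X(t_j)$, for $j\le k$, belong to a run $(q_j,r^j)_{j\le k}$.
- (ii) The control part of $X(t_k)$ is within $h_k^{m-2}$ of the code of $q_k$, and $\|Y(t_k)\|\le2.1$.
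- (iii) $h_k\le1/(k+1)$ and $h_k\le h_0e^{-c_0R_k}$.

These hold for $k=0$. Assume them for some $k<K$. Then step $k$ is legal. By (iii) and the choice of $m$,
$$h_k^{m-3}=h_k^2\,h_k^{m-5}\le(k+1)^{-2}h_04^{-R_k}\le\eta_k .$$
Let $X^*$ be the value of $\mathcal P$ at the code of $q_k$, the registers $r^k$ and the input $I(r_1^k)$. Its register part is the exact result of the assignment. Its control coordinates have absolute values in $[1/20,2]$, and their signs form the code of $q_{k+1}$.

In the first phase, $X$ moves by at most $\omega_k\le\eta_k$. If $P_{q_k}$ depends on $x$, legality gives $\|x(t)-I(r_1^k)\|\le\varepsilon$. Otherwise $x$ enters $\mathcal P$ only through terms multiplied by some $(1+X_q)/2$ with $q\ne q_k$. In both cases
$$\|\mathcal P(X(t),x(t))-X^*\|\le Ch_k^{m-2}.$$
By variation of constants, $Y$ stays within $Ch_k^{m-2}$ of the segment from $Y(t_k)$ to $X^*$. Since $\int\alpha_+\ge2m\lambda_k$, it ends the phase within $Ch_k^{m-2}$ of $X^*$.

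In the second phase, let $A(t)$ be the integral of $\alpha_-$ since the start of the phase. It reaches at least $2m\lambda_k$. For a register, $Y_i$ moves by at most $\omega_k$, so
$$\big|X_i(t)-e^{-A(t)}r_i^k-(1-e^{-A(t)})X_i^*\big|\le Ch_k^{m-2}.$$
Since $Ch_k^{m-2}\le h_k^{m-3}\le\eta_k$, this gives (i) at $k+1$ and the statement about the segment.

Consider now a control coordinate, with $X_q^*>0$ by symmetry. Then $Y_q$ starts the second phase in $[1/25,2.1]$. As $z-z^3\ge0$ on $[0,1]$, and the leak is at most $\omega_k$, it stays above $1/50$. Up to the leak,
$$(Y_q-1)'=-50\,\alpha_-Y_q(1+Y_q)(Y_q-1),$$
and $50\,Y_q(1+Y_q)\ge1$. Hence $|Y_q-1|\le1.1\,e^{-A}+\omega_k$. The equation for $X_q$ then gives
$$|X_q-1|\le(3+2A)e^{-A}+2\omega_k .$$
At $t_{k+1}$ this is at most $3\omega_k$.

These estimates also give $\|Y\|\le2.2$ throughout the cycle and $\|Y(t_{k+1})\|\le2.1$. Since $X$ relaxes towards $Y$, they give $\|X\|\le2.5$ throughout the cycle.

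**Step 4: the scale.** Call *crossing* the part of the cycle where $\theta-2\pi k\in[\pi/4,3\pi/4]$. Before the crossing, $|\xi|\ge|\zeta|$, so $(1-u^2)^2\le H$. After it, $G_+^2\le H$. Thus $Z^2\le CH$ outside the crossing.

During the crossing $\zeta\ge N/2$, so $v\ge0.9$ and
$$(1-u^2)/2\le-u'\le2(1-u^2).$$
The coordinate $u$ falls from above $0.9$ to below $-0.9$. We have $G_+\le4$ always, and $G_+\ge1$ while $u\ge0$. Changing variables from $t$ to $u$ gives
$$0.3\le\int_{\rm crossing}(1-u^2)^2G_+^2\,dt\le64 .$$

The crossing lies in the first phase. There $F(X)$ is within $Ch_k^{m-2}$ of $\rho_k$, where $\rho_k=1$ if $q_k$ is a request and $\rho_k=0$ otherwise. With (4) and (6), we obtain
$$\lambda_{k+1}-\lambda_k\ge c_0\rho_k,\qquad\lambda(t)-\lambda_k\le C\rho_k+\sqrt{h_k}\quad\text{throughout cycle }k.\tag{7}$$
Also $(1/H)'\ge\kappa/2$ by (4), and the cycle lasts at least $\lambda_k/6\ge2/\kappa$. So $1/h_{k+1}\ge1/h_k+1$. This proves (iii) at $k+1$. By (7) we have $h_{k+1}\ge h_k/C$, so $3\omega_k\le h_{k+1}^{m-2}$. This completes the proof of (ii).

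**Step 5: the noise stays below the scale.** Let $t$ lie in cycle $k<K$. Let $j\le k$ be the last index with $\lambda_j\le\lambda_0+2\ln K$. Every cycle $i$ with $j<i\le k$ has $\sqrt{h_i}\le1/K$. Summing (7) gives
$$\lambda(t)\le\lambda_0+2\ln K+2+CR .$$
Choose $c$ so that $\Lambda$ exceeds $\max(m,4\pi)$ times this bound. Then $H^m>\varepsilon$ throughout the cycle. Together with Step 3, this shows that no condition in (3) fails in the cycle. By (5), the cycle ends after a time at most $\Lambda$. The induction therefore continues up to $t_K$. ∎

**NB 2 (Inputs in the initial condition).** If $I$ is constant, add $x$ to the state, with the equation $x'=0$ and initial value $I$. Under noise $e^{-3\Lambda}$, the error in $x$ up to time $K\Lambda$ is at most $(1+K\Lambda)e^{-3\Lambda}\le e^{-\Lambda}$. So Proposition 2 applies to all $e^{-3\Lambda}$-solutions of an autonomous field that is affine in $x$.

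### 3.3 Encoding Turing machines

**Lemma 1.** Let $M$ be a deterministic multitape Turing machine. There is a program that, on the constant input $\gamma(w)$, copies $w$ to the first tape in $O(|w|+1)$ steps, and then simulates each step of $M$ in $O(1)$ steps. All steps of all runs are legal, and all runs have the same sequence of states. When $M$ has visited $S$ cells, input cells included, the number of requests made is between $S$ and $O(S)$.

The copying stage can be omitted. Instructions that assign other registers can be inserted without affecting the stored tapes.

*Proof.* Store a stack with content $a\in\Sigma^*$ in a register close to $\gamma(a)$. Pushing a letter $b$ is $r:=(r+b)/4$, and popping it is $r:=4r-b$. Clearing is $r:=0$, and loading the input is $r:=x$.

The value $\gamma(a)$ is $0$, or lies in $[1/4,1/2)$, or lies in $[3/4,1)$, according as the stack is empty or has top letter $1$ or $3$. So the tests $r-1/8$ and $r-5/8$ find the top letter. They are correct, and all steps are legal, as long as the error is at most $2^{-8}$.

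Let $a_k$ be the content at step $k$. A push divides the error by $4$, a pop multiplies it by $4$, and clearing or loading erases it. So an error made at step $j$ is multiplied by $4^{|a_{j+1}|-|a_k|}$ at step $k$, unless it has been erased. Suppose that, whenever the stack is not cleared or loaded in between,
$$|a_{j+1}|-|a_k|\le R_j\qquad(j<k).\tag{8}$$
Then by (1) the error is at most $\eta_0+2^{-9}\le2^{-8}$. It remains to arrange (8).

During the copying stage, precede every push by a request. Then (8) holds for every stack that is never loaded, because its height is at most the number of requests. For $\ell=1,2,4,\dots$, build a unary counter of height $\ell$, load $x$ into a special stack, and move at most $\ell$ letters from it to an ordinary stack. If the special stack is then empty, $w$ has been read. Otherwise clear both stacks and double $\ell$.

The special stack satisfies (8), since at least $\ell$ requests precede the load and at most $\ell$ pops follow it. The whole stage takes $O(|w|+1)$ steps.

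Next represent the visited part of each tape by two stacks, with a block of fixed length for each symbol. Before a new cell is visited, make as many requests as there are letters in a block. Again no height exceeds the number of requests, so (8) holds. ∎

### 3.4 Making the answer permanent

Proposition 2 covers a finite time only: under persistent noise, the clock eventually asks for more precision than is available. The input coordinate also drifts, and damping it directly would destroy the input before it is read.

We therefore pass to homogeneous coordinates, where contraction does not change the represented point. Related compactifications, with a change of time, are used in [12, 13].

**Lemma 2.** Let $\Psi$ be a polynomial field on $\mathbb R^d$, affine in its first coordinate, and let $y_{\rm out}$ be another coordinate. There are a polynomial field $\widetilde\Psi$ in variables $(z,\rho,o)\in\mathbb R^{d+2}$, affine in $z_1$, with equilibria $(0,0,\pm1)$, and a constant $c$ with the following property.

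Let $\sigma=\pm1$ and $\varepsilon\le1$. Suppose that every $\varepsilon$-solution of $\Psi$ from $y^0$ has a time $T'\le T$ such that
$$\|y\|\le3\ \text{ and }\ \sigma y_{\rm out}\ge-0.01\ \text{ on }[0,T'+c],\qquad\sigma y_{\rm out}\ge0.9\ \text{ on }[T',T'+c].$$
Let $\varepsilon'\le\varepsilon/c$. Then every $\varepsilon'$-solution of $\widetilde\Psi$ from $(y^0,1,0)$:

- stays in $[-4,4]^{d+2}$ and has $\sigma o\ge-1/8$ at all times;
- has $\sigma o\ge1/2$ for all $t\ge c(T+1)$;
- satisfies $\limsup_{t\to\infty}\|(z,\rho,o)-(0,0,\sigma)\|\le c\varepsilon'$.

*Proof.* Let $D=\max(2,\deg\Psi)$ and $\Psi^h(z,\rho)=\rho^D\Psi(z/\rho)$. Put
$$z'=\Psi^h(z,\rho)+\beta z,\qquad\rho'=\beta\rho,\qquad o'=\psi(o)+z_{\rm out},$$
where
$$\beta=1-\rho-2o^2,\qquad\psi(o)=o(1-o^2)(16o^2-1).$$
As $\psi$ is odd, we may assume $\sigma=1$. Taking $c$ large makes $\varepsilon'$ as small as needed.

*A trapping region.* Since $\Psi^h$ is homogeneous of degree at least two, there is $\delta\le0.01$ such that $\|\Psi^h\|\le\|(z,\rho)\|/4$ on
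$$U=\{\|(z,\rho)\|\le\delta,\ 0.9\le o\le1.1\}.$$
In $U$ we have $\beta\le-0.6$, so $\|(z,\rho)\|'\le-\|(z,\rho)\|/3+\varepsilon'$. Also $\psi(0.9)>2$, $\psi(1.1)<-4$, $\psi(1)=0$, and $\psi'\le-1$ on $[0.9,1.1]$. Hence a solution that enters $U$ stays there and has the required limit superior.

*Entering $U$.* Put $y=z/\rho$ and $\vartheta(t)=\int_0^t\rho^{D-1}$. The terms in $\beta$ cancel in the derivative of $y$. So, as long as $\rho$ exceeds a fixed positive constant and $\|y\|\le4$, the curve $y$ is an $O(\varepsilon')$-solution of $\Psi$ in the time $\vartheta$. The hypothesis then applies to it while $\vartheta\le T'+c$. We check below that these conditions hold until $U$ is entered.

The equation for $\rho$ keeps $\rho\le1.1$. Hence $\|z\|\le3.3$ and $z_{\rm out}\ge-0.011$. Since $\psi(-1/8)>0.09$ and $\psi(1.1)<-4$, the coordinate $o$ stays in $[-1/8,1.1]$.

Until $o$ reaches $1/2$, we have $\beta\ge0.1$ at $\rho=0.4$, so $\rho\ge0.4$. Thus $\vartheta$ reaches $T'$ within time $0.4^{1-D}T$, unless $o$ reaches $1/2$ earlier. After $\vartheta$ reaches $T'$, we have $z_{\rm out}\ge0.36$, while $\psi\ge-0.1$ on $[-1/8,1/2]$. So $o'\ge1/4$, and $o$ reaches $1/2$ within three more time units. Let $\tau$ be the first time at which $o=1/2$.

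On $[1/2,0.9]$ we have $\psi\ge1/2$, so $o'\ge0.4$. Hence $o\ge1/2$ from time $\tau$ on, and $o\ge0.9$ from time $\tau+1$ on. Then $\beta\le-0.6$, so $\rho\le\delta/3$ at time $\tau+C_1$, for a constant $C_1\ge1$ that depends only on $\delta$. At that time $\|z\|\le\delta$, and the solution is in $U$.

Finally, $\beta\ge-3$ on $[\tau,\tau+C_1]$, so $\rho\ge0.2\,e^{-3C_1}$ there. Also $\vartheta(\tau+C_1)\le T'+1.1^{D-1}(3+C_1)$. For $c$ large, these bounds justify every use of the hypothesis. ∎

### 3.5 Reducing the degree

Adding monomials as new variables is the classical way to make a polynomial ODE quadratic. Under noise, the new variables drift away from the monomials they represent. We correct this with stabilising terms, which Cai and Pogudin [11] use to preserve the stability of equilibria. We need an estimate along whole perturbed solutions.

**Lemma 3.** Let $p$ be a polynomial field in $y=(x,\bar y)$, affine in $x$, and let $\mathcal B$ be a box. There are a quadratic field $\hat p$, a polynomial map $\mu(y)=(y,\dots)$ with $\mu(x,0)=(x,0,\dots,0)$, and a constant $c$ with the following properties.

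The map $\mu$ sends exact solutions of $p$ to exact solutions of $\hat p$. If $\varepsilon\le1/c$ and $z$ is an $\varepsilon$-solution of $\hat p$ from $\mu(y^0)$, with $y^0\in\mathcal B$, then, as long as the first block $y$ of $z$ is within distance $1$ of $\mathcal B$:

- $y$ is a $c\varepsilon$-solution of $p$ from $y^0$;
- $\|z-\mu(y)\|\le c\varepsilon$.

If $p$ also depends affinely on a signal with values in $[0,1]$, the same holds with $\hat p$ affine in that signal.

*Proof.* Let $D\ge1$ bound the degree of $p$ in $\bar y$. Let $\mu$ list the nonconstant monomials of degree at most $1$ in $x$ and at most $D$ in $\bar y$. The derivative along $p$ of such a monomial $a$ has degree at most $2$ in $x$ and at most $2D$ in $\bar y$. So it equals $Q_a(\mu(y))$ for some quadratic polynomial $Q_a$.

For each $a$ of degree at least two, fix a factorisation $a=a_1a_2$ into listed monomials of lower degree. Define
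$$z_a'=Q_a(z)\quad(\deg a=1),\qquad z_a'=Q_a(z)-\Gamma(z_a-z_{a_1}z_{a_2})\quad(\deg a\ge2).$$
The statement about exact solutions is immediate.

Let $e_a=z_a-a(y)$, which is zero in degree one. Suppose that $\|e\|\le1$ and that $y$ is within distance $1$ of $\mathcal B$. For $\deg a\ge2$,
$$e_a'=-\Gamma\big(e_a-(z_{a_1}z_{a_2}-a(y))\big)+O(\|e\|+\varepsilon).$$
The implied constant does not depend on $\Gamma$, because the terms without $\Gamma$ cancel when $e=0$ and there is no noise. There is also a constant $A\ge2$ with
$$|z_{a_1}z_{a_2}-a(y)|\le\tfrac A2\max(|e_{a_1}|,|e_{a_2}|).$$

Use the norm $\|e\|_*=\max_aA^{-\deg a}|e_a|$. At an index $a$ that attains this maximum, the last bound is at most $|e_a|/2$. So, almost everywhere,
$$\|e\|_*'\le(C-\Gamma/2)\|e\|_*+C\varepsilon,$$
with $C$ independent of $\Gamma$. Take an integer $\Gamma\ge2C+2$. Since $e(0)=O(\varepsilon)$, we get $e=O(\varepsilon)$ throughout, and so $\|e\|\le1$ persists. The equations of degree one then give $y'=p(y)+O(\varepsilon)$. All the estimates are uniform in the signal, if there is one. ∎

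We will apply Lemma 3 after translating $\bar y$ so that its initial value is $0$. The designated coordinates already start at $0$, so they are unchanged. If all $c\varepsilon$-solutions of $p$ stay in $\mathcal B$ for some time, then during that time the first block of $z$ cannot leave $\mathcal B$, and $z$ stays in a fixed box. Hence Definitions 2–4 transfer from $p$ to $\hat p$, at the cost of an additive constant in the precision.

## 4 Proof of Theorems 1 and 2

*Proof of Theorem 2.* Take the program of Lemma 1 and add a register $r_{\rm out}$. When $M$ halts, the program enters a loop that repeats $r_{\rm out}:=\sigma$, where $\sigma=1$ for acceptance and $\sigma=-1$ for rejection. Before that, $|r_{\rm out}|\le2^{-8}$ by (1).

A halting machine does not repeat a configuration, so $M$ runs for at most $\min(T,2^{O(S)})$ steps. Hence $r_{\rm out}$ is set within $K_0=O(\min(T,2^{O(S)}))$ steps, and the program makes $R=O(S)$ requests in all.

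Let $\Psi$ be the autonomous field of NB 2, and let $c_1$ be the constant that Lemma 2 gives for it. Apply Proposition 2 with $K=K_0+\lceil c_1\rceil$. Then $\Lambda=O(S)$. Every cycle lasts at least one time unit. So every $e^{-3\Lambda}$-solution satisfies the hypothesis of Lemma 2, with output $X_{\rm out}$ and $T'=t_{K_0}\le K_0\Lambda=O(TS)$.

Lemma 2 gives a polynomial system with output $o$ that decides and stably decides $w$, in time $O(TS)$ and with precision $O(S)$. Its field is affine in the input coordinate, and its other initial values do not depend on $w$. Lemma 3 makes it quadratic, with initial condition $(\gamma(w),0,\dots,0)$. The images of the two equilibria under $\mu$ are $y^\pm$. The bound on the limit superior is preserved, because $\mu$ is Lipschitz on the box. ∎

*Proof of Theorem 1.* Theorem 2 gives $1\Rightarrow3$. The implication $3\Rightarrow2$ is trivial, and Proposition 1(a) gives $2\Rightarrow1$. ∎

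Theorem 2 and Proposition 1(b) also characterise simultaneous bounds.

**Corollary 1 (Time and space together).** Let $s$ and $T$ be as in Proposition 1(b). A language is decided by a Turing machine in time $Ts^{O(1)}$ and space $s^{O(1)}$ if and only if a polynomial system, or equivalently a quadratic one, stably decides it in time $Ts^{O(1)}$ with precision $s^{O(1)}$. In particular, PTIME corresponds to polynomial time and polynomial precision.

**Corollary 2 (A universal field and a hierarchy).** There is one quadratic system with the following property. For every $s(n)\ge n$ and every $L\in\mathrm{SPACE}(s)$, there is a word $v$ such that the system stably decides whether $w\in L$, starting from $(\gamma(vw),0,\dots,0)$, with precision $O(s(|w|))$.

If $s_1,s_2$ are space-constructible and $n\le s_1=o(s_2)$, some language is decided by a quadratic system with precision $O(s_2)$, and by no polynomial system with precision $O(s_1)$.

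*Proof.* Apply Theorem 2 to a universal machine with linear space overhead. For the second statement, combine Theorem 1 with the space hierarchy theorem [19]. ∎

## 5 Proof of Theorem 3

*Proof.* One direction is Proposition 1(a). For the other, let $L\in\mathrm{SPACE}(s)$. Keep the position $i$ of the input head in binary on a work tape. This gives a machine that works in space $O(s)$, takes $2^{O(s)}$ steps, and accesses its input only by asking for $w_i$, with $1\le i\le|w|+1$. Simulate it by Lemma 1, without the copying stage. Reserve the registers $r_1$ and $r_2$ for these queries.

To obtain $w_i$, the machine writes on a tape a dyadic number $z\in[0,1)$ with $\ell=2\lceil\log_2i\rceil+6$ bits, such that $|z-1/i|\le2^{-\ell}$. This takes space $O(s)$, and it ensures that at least $\ell$ requests have been made. The program performs $r_1:=0$. It then performs $r_1:=(r_1+b)/2$ for the bits $b$ of $z$, starting from the least significant. Finally it performs $r_2:=x$.

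At that last step, say step $k$, (1) gives
$$|r_1^k-1/i|+\eta_k\le2^{1-\ell}<\frac1{5i^2}.$$
So $[r_1^k-\eta_k,r_1^k+\eta_k]\subseteq J_i$, and the step is legal. The register $r_2$ then stays within $2^{-9}$ of $w_i/4$, and the tests $r_2-1/8$ and $r_2-5/8$ recover $w_i$.

Set $r_{\rm out}:=\sigma$ at the end, as in Section 4. Apply Proposition 2 with $x(t)=I_w(X_1(t))$, $R=O(s)$ and $K=2^{O(s)}$. The coordinate $X_{\rm out}$ stays below $0.01$ in absolute value until the last cycle, in which it moves to $\sigma$ within $0.01$ of the segment $[0,\sigma]$. So the system decides $L$ with precision $O(s)$, with $y_{\rm head}=X_1$. Apply Lemma 3, treating $I_w(X_1(t))$ as the signal. ∎

## 6 Proof of Theorem 4

*Proof.* Suppose first that a system computes $f$ with precision $O(s)$. Given $w$ and $n$, follow the polygon of Proposition 1(a), with a noise level $\varepsilon\le2^{-n-2}$ that is tolerated for the index $n+2$. One oracle query provides its initial point. Stop at the first vertex with $y_{\rm acc}\ge1-2^{-n-2}$. The threshold is crossed on the last edge, which has length at most $\varepsilon$. So $y_{\rm out}$ is within $2^{-n}$ of $f(w,x)$ at that vertex. The space used is $O(s(|w|+n))$.

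Conversely, let $f$ be computable in space $O(s)$. By adding a dummy variable, we may assume $\nu\ge1$. The program cannot branch on $x$, because a test on an arbitrary real need not be legal. Instead it sweeps a grid and weights each point by a polynomial kernel, as in Landau's proof of the Weierstrass theorem.

The input is the constant $(\gamma(w),x)$. A Turing machine, simulated by Lemma 1, runs through stages $n=1,2,\dots$ and issues assignments to some further registers. It never tests these registers. Dyadic numbers are loaded into them bit by bit, as in Section 5.

**The exact computation in stage $n$.** Put $\delta=2^{-n-6}$ and $\ell=c_2s(|w|+n)$, for a large integer constant $c_2$. Let $\mathcal G=(4^{-\ell}\mathbb Z\cap[0,1])^\nu$.

For $z\in\mathcal G$, run the machine for $f$ with accuracy $\delta$. Answer a query of accuracy $2^{-j}$ with a $2^{-j-1}$-approximation of $z$. Let $V(z)$ be the result, clipped to $[0,1]$. For $c_2$ large, all queries have $j<\ell$, so the answers are valid for every $x$ with $\|x-z\|\le2^{-\ell}$. Hence
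$$\|x-z\|\le2^{-\ell}\quad\Longrightarrow\quad|V(z)-f(w,x)|\le\delta.\tag{9}$$

Copy $x$ into registers and set $A:=0$. For each $z\in\mathcal G$ in turn, compute
$$W(z)=\Big(1-\frac1\nu\sum_i(x_i-z_i)^2\Big)^{2^{3\ell}}\in[0,1]$$
by $3\ell$ squarings, and perform $A:=A+W(z)(V(z)-A)$.

The grid point nearest to $x$ has $W\ge1-2^{-\ell}\ge1-\delta$. After it is treated, $|A-f(w,x)|\le2\delta$. By (9), a later point within $2^{-\ell}$ of $x$ cannot raise this error above the larger of its current value and $\delta$. Any other point raises it by at most its weight. These other points have total weight at most
$$(4^\ell+1)^\nu e^{-2^\ell/\nu}\le\delta .$$
So the final value of $A$ is within $3\delta$ of $f(w,x)$.

**The errors of a run.** At the start of the stage, the machine marks $c_3\ell$ cells, for a large constant $c_3$. By Lemma 1 and (1), the errors of all later steps sum to at most $E=4^{-c_3\ell}$.

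The registers holding $x$, $z$ and $V(z)$ then have error at most $E$. Each squaring multiplies the error by at most $3$, so $W(z)$ has error $O(27^\ell E)$. The update of $A$ is a convex combination, so it does not amplify earlier errors in $A$. The total error in $A$ is therefore $O(|\mathcal G|\,27^\ell E)$. For $c_3$ large this is at most $\delta$, we have $E\le\delta$, and all steps are legal.

**The output.** The stage ends with $r_{\rm out}:=A$. The program then loads $1-3\cdot2^{-n-2}$ into a scratch register and copies it to $r_{\rm acc}$.

Up to this point the machine uses space $O(s(|w|+n))$ and repeats no configuration. So Proposition 2 and NB 2 apply with $R$ and $\ln K$ both $O(s(|w|+n))$.

Before the cycle of this last assignment, $X_{\rm acc}<1-2^{-n}$. Indeed, it is below $0.01$ until its first assignment, and the value assigned at a stage $j<n$ is $1-3\cdot2^{-j-2}$, with errors at most $3\cdot2^{-j-6}$. At the end of that cycle, $X_{\rm acc}>1-2^{-n}$. So the threshold is first reached during that cycle, and throughout it
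$$|X_{\rm out}-f(w,x)|\le6\delta<2^{-n}.$$
The field is affine in $(\gamma(w),x)$, so Lemma 3 makes it quadratic. ∎

**NB 3.** The other domains considered in [3] reduce to this one. A function $g$ on words, or on integers written as words, corresponds to $f(w)=\gamma(g(w))$. For a polynomial-space function of integers and unbounded reals, put the integers in $w$, together with a unary bound on the length of the integer parts of the reals. Then rescale the real arguments and the value into $[0,1]$.

## 7 Conclusion

For polynomial ODEs with bounded solutions, the logarithm of the inverse of the tolerated noise measures deterministic space up to a constant factor. This holds from logarithmic space upwards, and already in degree two. The system needs no information about the resources it will use, because its clock moves towards a heteroclinic cycle as the computation visits new cells.

Three questions remain. A simulated step costs time $O(S)$, and we do not know whether constant time per step is possible with precision $O(S)$. We have minimised the degree but not the dimension. Finally, our definitions require every perturbed solution to give the right answer. Asking only that some perturbed solution accept, as in [1, 4], may lead to a similarly exact description of nondeterministic space.
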